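\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{discussion}[theorem]{Discussion}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\SO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\ord}{ord}

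\begin{document}

\title[The monodromy conjecture for finitely supported ideals]
{The strong monodromy conjecture for finitely supported ideals in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the local ring of a closed point on a smooth complex variety of any dimension, and let $I$ be a finitely supported ideal of $R$. We prove the strong monodromy conjecture for $I$: every pole of the motivic zeta function of $I$ is a root of its Bernstein--Sato polynomial. We also prove the conjecture for the hypersurface defined by a general element of $I^k$, for each $k\ge2$. The proofs compare the model obtained by blowing up the base points of $I$ with $\Proj\overline{R[It]}$. Each base point whose order valuation is a Rees valuation gives a root. For every other base point, the curves contracted between the two models either give a root or cancel the candidate pole.
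\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be the local ring of a closed point on a smooth complex variety of dimension $d\ge2$. A {\it base point} of an $\m$-primary ideal $I$ is an infinitely near point of $R$ in which the transform of $I$ is a proper ideal. Following Lipman \cite{L}, we call $I$ {\it finitely supported} if it has only finitely many base points $R=R_0,R_1,\dots,R_n$. Blowing them up gives the {\it saturated regular model} $X$ of \cite{HKT}, together with a morphism
$$
\pi: X\longrightarrow \Proj\overline{R[It]}.
$$
The model $X$ is a log resolution of $I$. It has one exceptional divisor $E_i$ for each order valuation $\ord_{R_i}$.

\begin{definition}\label{zeta}
Write $I\SO_X=\SO_X(-\sum N_iE_i)$ and $K_X=\sum(\nu_i-1)E_i$. For a set $J$ of indices, let $E_J^\circ$ be the set of points that lie on $E_i$ exactly when $i\in J$. Let $\mathcal M$ be the Grothendieck ring of complex varieties with $\LL=[\A^1]$ inverted, and put
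$$
y_i=\LL^{\nu_i}T^{-N_i},\qquad w(y)=\frac{\LL-1}{y-1}.
$$
The local {\it motivic zeta function} of $I$ is
$$
Z_I(T)=\LL^{-d}\sum_{J\neq\emptyset}[E_J^\circ]\prod_{i\in J}w(y_i),
$$
cf.\ \cite{DL,VZ}. The zeta function $Z_f$ of an element $f\in\m$ is defined in the same way from an embedded resolution, counting only points over $\m$. A rational number $s_0$ is {\it not a pole} of such a function if the function is a polynomial over $\mathcal M[T^{\pm1}]$ in fractions $(\LL^\nu-T^N)^{-1}$ with $-\nu/N\ne s_0$.
\end{definition}

Let $b_I(s)$ be the local Bernstein--Sato polynomial of Budur, Musta\c t\u a and Saito \cite{BMS}. For a principal ideal it is the classical polynomial $b_f(s)$. The {\it strong monodromy conjecture} of Igusa and Denef--Loeser predicts that every pole of $Z_f$ is a root of $b_f$; see \cite{V2} for a survey. The corresponding problem for ideals is posed in \cite{VV} and \cite{Mu}. In Sections~\ref{sec4} and~\ref{sec5} we prove:

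\begin{theorem}\label{main}
Let $I$ be a finitely supported $\m$-primary ideal of $R$. Then every pole of $Z_I$ is a root of $b_I$.
\end{theorem}

\begin{theorem}\label{mainhyp}
Let $I$ be a finitely supported $\m$-primary ideal of $R$, let $d\ge3$, and let $k\ge2$. There is a dense Zariski open set $\Omega\subset I^k/\m I^k$ such that, for each $f\in I^k$ with class in $\Omega$, every pole of $Z_f$ is a root of $b_f$.
\end{theorem}

The elements $f$ in Theorem~\ref{mainhyp} define isolated hypersurface singularities. Neither theorem restricts the position of the base points. By specialization, both hold for the topological zeta function, and both imply the eigenvalue form of the conjecture \cite[Cor.~2.8]{BMS}. We do not settle the conjecture for arbitrary ideals, and we do not compare the order of a pole with the multiplicity of a root.

\begin{remark}
Loeser \cite{Lo} proved the strong conjecture for plane curves; a multivariable version is treated in \cite{Ta}. For ideals it is known in the monomial case \cite{HMY} and for maximal minors and submaximal Pfaffians \cite{LRWW}. Recent work on hypersurfaces treats poles of order $d-1$ \cite{E} and some homogeneous polynomials in three variables \cite{BV}.

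Two earlier theorems are closest to ours, and both concern the weaker eigenvalue form. Van Proeyen and Veys \cite{VV} prove it for ideals in dimension two. Lemahieu and Veys \cite{LV} prove it for the topological zeta function of a general element of a complete finitely supported {\it monomial} ideal in dimension three. Their theorem allows $k=1$, which Theorem~\ref{mainhyp} does not.
\end{remark}

\begin{discussion}
The method has the following sources.
\begin{enumerate}
\item Heinzer, Kim and Toeniskoetter \cite{HKT} study $\pi$ one base point at a time, according to whether $\ord_{R_i}$ belongs to the set $\Rees I$ of Rees valuations. When it does not, they show that its center on $\Proj\overline{R[It]}$ is not factorial \cite[Cor.~2.9]{HKT}. Our proof is organized by their dichotomy. In Section~\ref{sec2} we show that this center has codimension two, and we describe the fibers over it.
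\item Detecting roots by periods of a residue form goes back to Malgrange \cite{Ma} and Loeser \cite{Lo}. The degree count in Lemma~\ref{curve} is modeled on Deligne and Mostow \cite[Prop.~2.14]{DM}. These arguments meet an obstacle when a neighboring divisor has a positive integer exponent. We overcome it by following the later base points until a Rees valuation is reached.
\item The cancellation in dimension three is a variant of the vanishing of principal value integrals on ruled surfaces, due to Veys \cite{V}.
\end{enumerate}
\end{discussion}

\section{Order valuations that are not Rees valuations}\label{sec2}

\begin{setting}\label{set}
We regard $X$ as a blowup of a small affine neighborhood $U$ of the closed point, with \'etale coordinates $x_1,\dots,x_d$. Let $\omega$ be the pullback of $dx_1\wedge\dots\wedge dx_d$, and let $D=\sum E_i$.

We write $i>l$ if $R_i$ properly dominates $R_l$. We write $i\to l$ if $R_i$ is proximate to $R_l$, that is, lies on the strict transform of the exceptional divisor of $R_l$. Let $m_i\ge1$ be the order of the transform of $I$ in $R_i$. The following facts are standard \cite{L,CGL}.
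\begin{enumerate}
\item $E_j$ is the blowup of $\PP^{d-1}$ at the points $R_i$ with $i\to j$. For $j\to l$, the intersection $E_j\cap E_l$ is the strict transform of a hyperplane. If two divisors meet, one of the two points is proximate to the other. In particular, each $[E_J^\circ]$ with $J\neq\emptyset$ is a polynomial in $\LL$.
\item If $i>l$, then $m_i\le m_l$.
\item $N_i=m_i+\sum_{i\to l}N_l$ and $\nu_i-1=d-1+\sum_{i\to l}(\nu_l-1)$.
\end{enumerate}
We call $E_j$ a {\it Rees divisor} if $\ord_{R_j}\in\Rees I$, or equivalently if $\dim\pi(E_j)=d-1$. A subvariety is {\it contracted} if $\pi$ maps it to a point.
\end{setting}

\begin{lemma}\label{fibers}
Let $C\subset X$ be a contracted irreducible subvariety of positive dimension, and let $R_l$ be the last base point over which $C$ lies. Then $C$ is a curve, and $C$ meets $E_i$ for some $i>l$.
\end{lemma}

\begin{proof}
The variety $C$ is the strict transform of a subvariety $\bar C$ of the exceptional $\PP^{d-1}$ of $R_l$. Consider the initial forms of degree $m_l$ of the transform of $I$ in $R_l$. Their common zeros are the finitely many base points on $\PP^{d-1}$, and elsewhere they define the map to the blowup of $I$. Since $C$ is contracted, one of these forms vanishes on $\bar C$ only at base points. Hence $\dim\bar C=1$, and $\bar C$ contains a base point.
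\end{proof}

Thus if $E_j$ is not a Rees divisor, then $\dim\pi(E_j)=d-2$. We denote by $F_j$ a connected component of a general fiber of $E_j\to\pi(E_j)$. It is a smooth complete curve that meets the other $E_i$ transversally. We call these intersection points its {\it punctures}. By Lemma~\ref{fibers} there is at least one.

Proposition~\ref{cone} shows that for $d\ge4$ the curve $F_j$ is rational only in the situation of \cite[Example~5.3]{HKT}.

\begin{proposition}\label{cone}
Assume that $d\ge4$, that $E_j$ is not a Rees divisor, and that $F_j\cong\PP^1$. Then exactly one base point is proximate to $R_j$, and the curves $F_j$ are the strict transforms of the lines through it.
\end{proposition}

\begin{proof}
Put $E=E_j$ and $n=d-1\ge3$, and let $t\ge1$ be the number of $i$ with $i\to j$. Let $H$ be the hyperplane class on $E$, and let $G_i$ be the total transforms of the exceptional divisors. Then
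$$
K_E=-(n+1)H+(n-1)\sum G_i .
$$
The restriction of $I\SO_X$ is the nef class $L=m_jH-\sum m_iG_i$. We have $L\cdot F_j=0$ and $K_E\cdot F_j=-2$. By the cone theorem, $L$ vanishes on some $K_E$-negative extremal ray. By Lemma~\ref{fibers}, the contraction $E\to E'$ of this ray has fibers of dimension at most one. For such a contraction, Wi\'sniewski's theorem \cite[Theorem~1.2]{W} says that $E'$ is smooth and that $E\to E'$ is either a conic bundle or the blowup of a smooth subvariety $Z$ of codimension two.

Suppose that it is a blowup, with exceptional divisor $A$ and fiber $C$, so that $K_E\cdot C=-1$. We have $b_2(E)=b_4(E)=t+1$. Hence $b_2(E')=t$ and $b_4(E')=t+1-b_2(Z)$. The hard Lefschetz theorem gives $b_4(E')\ge b_2(E')$, so $b_2(Z)=1$ and $A$ has Picard number two.

Since $n-1$ does not divide $K_E\cdot C$, the number $\delta=H\cdot C$ is positive. Thus $A$ is the strict transform of a hypersurface in $\PP^n$. Each blown-up point on the successive strict transforms of this hypersurface increases their Picard number, so there is at most one such point. As $L\cdot C=0$, there is exactly one, say $R_i$. It is a point of $\PP^n$, and $\mu=G_i\cdot C$ satisfies $m_j\delta=m_i\mu$. Since $\mu\le\delta$ and $m_i\le m_j$, we get $\mu=\delta$. Then $K_E\cdot C=-2\delta$, a contradiction.

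Hence $E\to E'$ is a conic bundle. The class $L$ is ample on the last exceptional $\PP^{n-1}$ of $E$, so this $\PP^{n-1}$ maps finitely onto $E'$. Therefore $E'$ has Picard number one, and $t=1$. Finally $L^n=0$ gives $L=m_j(H-G_i)$.
\end{proof}

Fix a positive rational number $\lambda$, and put
$$
\alpha_i=\nu_i-\lambda N_i .
$$
By Setting~\ref{set}(3),
\begin{equation}\label{rec}
\alpha_i-1=d-1-\lambda m_i+\sum_{i\to l}(\alpha_l-1).
\end{equation}

\begin{lemma}\label{mono}
Assume that $\alpha_i\ge1$.
\begin{enumerate}
\item If $i'>i$, then $\alpha_{i'}\ge1$.
\item Let $J$ be a set of indices $l$ such that $\alpha_l<1$ and $E_l$ meets $E_i$. Then $\lambda+\sum_{l\in J}(1-\alpha_l)\le d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\le i$ be minimal with $\alpha_a\ge1$. We prove $\alpha_{i'}\ge1$ for $i'>a$ by induction. If $i'\to l$, then either $l\ge a$ and $\alpha_l\ge1$, or $l<a$ and $a\to l$. Every term $\alpha_l-1$ in \eqref{rec} for $a$ is negative, and $m_{i'}\le m_a$. Hence $\alpha_{i'}\ge\alpha_a$. This proves Item~1.

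By Item~1, each $l\in J$ satisfies $l<a$ and $i\to l$. Thus $a\to l$, and Item~2 follows from \eqref{rec} for $a$.
\end{proof}

For $g\in I^k$, write $\operatorname{div}g=k\sum N_iE_i+S_g$. We call $g$ {\it transversal} if, near $D$, the divisor $S_g$ is smooth and $D+S_g$ is reduced with simple normal crossings. By Bertini's theorem, this is a dense open condition on the class of $g$ in $I^k/\m I^k$.

The multivalued forms below have finite monodromy acting by scalars. A form of top degree has {\it exponent} $\alpha$ along $x=0$ if it is $x^{\alpha-1}$ times a generically nonvanishing holomorphic form. Thus for transversal $g\in I^k$, the form $g^{-\lambda/k}\omega$ has exponent $\alpha_i$ along $E_i$.

If $\alpha_j=0$, we denote the residue of this form along $E_j$ by $\omega_{j,g}$. It has exponent $\alpha_i$ along $E_i\cap E_j$. It has no zeros or poles on
$$
E_j^g=E_{\{j\}}^\circ\setminus S_g .
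$$
The variety $E_j^g$ is affine. Indeed, it is the complement in $\PP^{d-1}$ of some hyperplanes and of the zero set of the initial form of the transform of $g$.

\begin{definition}\label{negl}
The number $\lambda$ is {\it negligible} if each $j$ with $\alpha_j=0$ satisfies:
\begin{enumerate}
\item[(N1)] $E_j$ is not a Rees divisor, $F_j\cong\PP^1$ has at most two punctures, and no puncture lies on a divisor $E_i$, $i\ne j$, with $\alpha_i=0$.
\item[(N2)] If $d=3$, then for some $k\ge1$ and some transversal $g\in I^k$, we have $\omega_{j,g}=d\rho$ with $\rho$ a regular multivalued form on $E_j^g$ having the same monodromy.
\end{enumerate}
\end{definition}

\section{Roots of the Bernstein--Sato polynomial}\label{sec3}

In Theorem~\ref{roots} we prove that $-\lambda$ is a root of $b_I$ unless $\lambda$ is negligible. Choose generators $f_1,\dots,f_r$ of $I$ with $g=f_1$ transversal. Put $X_1=X\setminus S_g$, and let
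$$
u=(f_2/g,\dots,f_r/g):X_1\longrightarrow\A^{r-1}.
$$

\begin{lemma}\label{identity}
For each rational function $\phi$ on $\A^{r-1}$ there is an identity
\begin{equation}\label{id}
b_I(s)\,\phi(u)\,g^s\omega=\psi\,g^{s+1}\omega+d(g^s\eta).
\end{equation}
Here $\psi$ and $\eta$ are linear combinations of derivatives of $\phi$ of bounded order, evaluated at $u$. The bound and the coefficients do not depend on $\phi$, and the coefficients are polynomial in $s$. Those of $\psi$ are regular functions on $X_1$, and those of $\eta$ are regular $(d-1)$-forms on $X_1\setminus D$.
\end{lemma}

\begin{proof}
Let $\delta$ be the delta function of the graph $t=(f_1,\dots,f_r)$ in $U\times\A^r$. By \cite[Section~2]{BMS}, after shrinking $U$ we have
$$
b_I\Big(-\sum\partial_{t_i}t_i\Big)\delta=P\delta ,
$$
where $P$ is a sum of operators $a(x)\partial_x^\gamma t^\beta\partial_t^{\beta'}$ with $|\beta|>|\beta'|$. For a function $\Psi(x,t)$, define
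$$
\langle a(x)\partial_t^\beta\delta,\Psi\rangle=a(x)\,\big((-\partial_t)^\beta\Psi\big)(x,f_1(x),\dots,f_r(x)).
$$
For this pairing, $t_i$ is self-adjoint, $\partial_{t_i}$ is skew-adjoint, and $\partial_{x_a}$ obeys the Leibniz rule. Therefore
$$
\Big\langle\delta,\,b_I\Big(\sum t_i\partial_{t_i}\Big)\Psi\Big\rangle
=\langle\delta,P^*\Psi\rangle+\sum_a\partial_{x_a}\langle\delta,Q_a\Psi\rangle
$$
for certain differential operators $Q_a$. Take $\Psi=t_1^s\phi(t_2/t_1,\dots,t_r/t_1)$ and multiply by $\omega$. Each term of $P^*$ raises the degree in $t$ by at least one, which gives \eqref{id}.
\end{proof}

\begin{lemma}\label{exact}
Let $g\in I^k$ be transversal, and let $\alpha_j=0$. Suppose that
$$
b(s)g^s\omega=\psi g^{s+1}\omega+d(g^s\eta)
$$
on $X\setminus S_g$, with $\psi$ regular, $\eta$ regular off $D$, and $b(-\lambda/k)\ne0$. Then $\omega_{j,g}=d\rho$ as in {\rm(N2)}.
\end{lemma}

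\begin{proof}
Remove $S_g$ and the divisors $E_i$ with $i\ne j$. Adjoining $\tau$ with $\tau^{kN_j}=g$ and normalizing gives an \'etale cover, on which $\tau$ defines the preimage $\tilde E$ of $E_j^g$. Since $\tilde E$ is smooth and affine, its formal neighborhood is $\tilde E\times\Spf\C[[\tau]]$. Set $s=-\lambda/k$, so that $g^s=\tau^{-\nu_j}$, and take the coefficient of $d\tau/\tau$. The term containing $\psi$ contributes nothing. Hence $\omega_{j,g}$ is exact on $\tilde E$. Now project a primitive onto the eigenspace of the covering group that contains $\omega_{j,g}$.
\end{proof}

\begin{lemma}\label{curve}
Let $F$ be a smooth complete curve with a nonempty finite set of punctures. Let $\sigma$ be a multivalued $1$-form with exponents $\alpha_x$ at the punctures and no other zeros or poles. Suppose that $\sigma=d\varphi$, where $\varphi$ has the same monodromy and vanishes at each puncture with $\alpha_x\in\Z_{>0}$. Then $F\cong\PP^1$, there are at most two punctures, and all $\alpha_x$ are nonzero.
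\end{lemma}

\begin{proof}
If $\alpha_x=0$, then $\sigma$ has a nonzero residue and is not exact. At every puncture, local integration shows that $\varphi$ has order exactly $\alpha_x$. Indeed, the constant of integration is zero if $\alpha_x\notin\Z$ or $\alpha_x\in\Z_{>0}$, and is irrelevant if $\alpha_x<0$. A power of $\varphi$ is a rational function with no poles off the punctures, so $\sum\alpha_x\le0$. Since $\sum(\alpha_x-1)=\deg K_F$, the number of punctures is at most $-\deg K_F$.
\end{proof}

\begin{discussion}\label{resfn}
Let $C=\{x=0\}$ be a smooth curve on a smooth surface. Let $\zeta$ be a $1$-form that is meromorphic along $C$, and assume that $d\zeta$ has at most a simple pole. In local coordinates write $\zeta=A\,dx/x+B\,dy$. The coefficient of $x^0$ in $A$ is the {\it residue function} of $\zeta$ on $C$.

Subtracting the differential of $\sum_{m<0}A_m(y)x^m/m$ from $\zeta$ leaves a logarithmic form. This shows that:
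\begin{enumerate}
\item The value of the residue function at a point is the residue of the restriction of $\zeta$ to any curve transversal to $C$ there. In particular, it does not depend on the coordinates.
\item Its differential is, up to sign, the residue of $d\zeta$ along $C$.
\end{enumerate}
\end{discussion}

Let $z_1,\dots,z_p$ and $h$ be general affine-linear functions of $u$, where $p\le d-1$. By Bertini's theorem, $M=\{z_1=\dots=z_p=0\}\subset X_1$ is smooth and transversal to the strata of $D$. The form $\omega_M=\omega/(dz_1\wedge\dots\wedge dz_p)$ on $M$ has divisor $\sum(\nu_i-1)E_i|_M$. Lemma~\ref{slice} transfers \eqref{id} to $M$.

\begin{lemma}\label{slice}
Each finite subset of $M\cap D$ has an affine neighborhood $V\subset M$ on which
\begin{equation}\label{idM}
b_I(s)h^eg^s\omega_M-\psi\,g^{s+1}\omega_M=d(g^s\eta)
\end{equation}
for some $e\ge0$. Here $\psi$ and $\eta$ are polynomial in $s$, the function $\psi$ is regular, and $\eta$ is $h$ times a form that is regular off $D$.
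\end{lemma}

\begin{proof}
At points of $M\cap D$, the forms $dz_1,\dots,dz_p,\,dg/g$ are part of a basis of $\Omega^1_X(\log D)$. On an affine neighborhood of the given set there are therefore vector fields $\xi_a$, tangent to $D$, with $\xi_a(z_b)=\delta_{ab}$ and $\xi_a(g)=0$. Composing their formal flows identifies the completion along $M$ with $V\times\Spf\C[[z]]$. Under this identification, $g$ and the $E_i$ are pulled back from $V$.

Apply \eqref{id} to $\phi=h^e/(z_1\cdots z_p)$, and take the coefficient of $dz_1\wedge\dots\wedge dz_p/(z_1\cdots z_p)$. Derivatives with respect to the $z_a$ contribute nothing, so we obtain \eqref{idM}. The number of times that $h^e$ has been differentiated is bounded independently of $e$. Thus $h$ divides $\eta$ when $e$ is large.
\end{proof}

\begin{theorem}\label{rees}
If $\ord_{R_j}\in\Rees I$, then $-\nu_j/N_j$ is a root of $b_I$.
\end{theorem}

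\begin{proof}
Take $p=d-1$. Since $\dim\pi(E_j)=d-1$, the curve $M$ meets $E_j$, at a point where $h\ne0$. Put $s=-\nu_j/N_j$ in \eqref{idM}. At this point $g^s\omega_M$ has a simple pole and $g^{s+1}\omega_M$ is holomorphic. Taking residues gives $b_I(s)=0$.
\end{proof}

\begin{corollary}
If every local ring on $\Proj\overline{R[It]}$ is factorial, then all of the numbers $-\nu_i/N_i$ are roots of $b_I$.
\end{corollary}

\begin{proof}
By \cite[Cor.~2.9]{HKT}, every $\ord_{R_i}$ is a Rees valuation of $I$.
\end{proof}

\begin{theorem}\label{roots}
If $b_I(-\lambda)\ne0$, then $\lambda$ is negligible.
\end{theorem}

\begin{proof}
Let $\alpha_j=0$. Condition (N2) follows from Lemmas~\ref{identity} and~\ref{exact}. By Theorem~\ref{rees}, $E_j$ is not a Rees divisor.

Take $p=d-2$, so that $M$ is a surface. If $E_l$ is not a Rees divisor, the components of $E_l\cap M$ are complete curves $F_l$, and on each of them $h$ is a nonzero constant. If $E_l$ is a Rees divisor, the components of $E_l\cap M$ are not contracted. On each of them, choose a simple zero of $h$ that lies on no other $E_i$. Apply Lemma~\ref{slice} to these zeros and to all crossing points of $D\cap M$.

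Let $\zeta=g^{-\lambda}\eta|_{s=-\lambda}$. Let $C$ be a component of $E_l\cap M$ with $\alpha_l\in\Z_{\ge0}$. By \eqref{idM}, $d\zeta$ has at most a simple pole along $C$. So $\zeta$ has a multivalued residue function $\rho_C$ on $C\cap V$, away from the crossings. If $\alpha_l\ge1$, then $d\zeta$ is holomorphic along $C$ and $\rho_C$ is locally constant.

Suppose that $C$ crosses a component $C'$ of $E_i\cap M$ with $\alpha_i\ge1$. Choose analytic coordinates with $C=\{x=0\}$, $C'=\{y=0\}$ and $g=x^{N_l}y^{N_i}$, and write
$$
\eta=\sum_{a,b}x^ay^b\Big(A_{ab}(s)\frac{dx}x+B_{ab}(s)\frac{dy}y\Big).
$$
For $a=\lambda N_l$ we have $\rho_C=\sum_bA_{ab}(-\lambda)\,y^{b-\lambda N_i}$. If $\alpha_i\notin\Z$, this series has no constant term. If $\alpha_i\in\Z$, put $b=\lambda N_i$. Since $b<\nu_i$, the left side of \eqref{idM} has no term in $g^sx^ay^b\,\frac{dx}x\wedge\frac{dy}y$. Hence
$$
(s+\lambda)\big(N_lB_{ab}(s)-N_iA_{ab}(s)\big)=0
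$$
identically in $s$. Dividing by $s+\lambda$, we obtain:
\begin{enumerate}
\item[$(*)$] The constant term of $\rho_C$ at the crossing is zero if $\alpha_i\notin\Z$, and is $(N_l/N_i)\rho_{C'}$ if $\alpha_i\in\Z$.
\end{enumerate}

We claim that $\rho_C=0$ whenever $\alpha_l\in\Z_{\ge1}$. We use descending induction on $l$. If $E_l$ is a Rees divisor, then $\zeta$ vanishes on the transversal curve $h=0$. So $\rho_C$ vanishes at one point, and hence everywhere. Otherwise $C$ meets some $E_i$ with $i>l$, by Lemma~\ref{fibers}. We have $\alpha_i\ge1$ by Lemma~\ref{mono}. The claim follows from $(*)$ and the inductive hypothesis.

Now let $C=F_j$, and let $\sigma$ be the residue of $g^{-\lambda}\omega_M$ along $C$. Its exponent at a puncture on $E_i$ is $\alpha_i$, and
$$
d\rho_C=\pm\, b_I(-\lambda)h^e\sigma .
$$
This equation shows that $\rho_C$ extends holomorphically to the points of $C\setminus V$. By $(*)$ and the claim, $\rho_C$ vanishes at the punctures with positive integer exponent. Lemma~\ref{curve} gives (N1).
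\end{proof}

\section{Negligible candidates are not poles}\label{sec4}

Theorem~\ref{main} follows from Theorem~\ref{roots} and the following result.

\begin{theorem}\label{cancel}
If $\lambda$ is negligible, then $-\lambda$ is not a pole of $Z_I$.
\end{theorem}

Assume throughout this section that $\lambda$ is negligible. For each contracted curve $C$ we have $\sum N_iE_i\cdot C=0$, and hence
\begin{equation}\label{rel}
\prod_i y_i^{E_i\cdot C}=\LL^{(K_X+D)\cdot C}.
\end{equation}

Let $\alpha_j=0$, and apply \eqref{rel} to $F_j$. If $F_j$ has two punctures, lying on $E_a$ and $E_b$, we get $y_ay_b=y_j^e$ with $e=-E_j\cdot F_j>0$. In particular $\alpha_a=-\alpha_b\neq0$, so $a\ne b$. If $F_j$ has one puncture, the same equation holds with $y_b=\LL$, and $\alpha_a=-1$. In both cases
\begin{equation}\label{bundle}
w(y_j)\big(\LL-1+w(y_a)+w(y_b)\big)=w(y_a)w(y_b)\big(1+y_j+\dots+y_j^{e-1}\big).
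\end{equation}
The left side is the contribution of $F_j$ to $\LL^dZ_I$. On the right side, $-\lambda$ is not a pole.

\begin{proof}[Proof of Theorem~\ref{cancel} for $d\ne3$]
If $d=2$, then $E_j=F_j$. By (N1) the divisors with $\alpha_j=0$ are disjoint, and \eqref{bundle} completes the proof.

Let $d\ge4$. By Proposition~\ref{cone}, each $E_j$ with $\alpha_j=0$ is a $\PP^1$-bundle over $\PP^{d-2}$. The only $E_i$ with $i>j$ that meets it does so in the exceptional section, and $\alpha_i\ne0$ by (N1). Hence the divisors with $\alpha_j=0$ are again disjoint. For $j\to l$, the intersection $E_j\cap E_l$ is either a union of fibers or a section disjoint from the exceptional one. So the contribution of $E_j$ is the product of \eqref{bundle} with an expression of which $-\lambda$ is not a pole.
\end{proof}

In dimension three the surfaces $E_j$ may have singular fibers and may meet each other.

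\begin{setting}\label{three}
Let $d=3$, let $\alpha_j=0$, and let $g$ be as in (N2). The curves $F_j$ define a ruling of $E=E_j$. We call the curves $E_i\cap E$ {\it boundary curves}. One or two of them are not contained in fibers. These are sections, with exponent $-1$ or with exponents $\pm\beta\ne0$, and we call them {\it the sections}.

Let $E'$ be the blowup of $E$ at the points where the two sections meet. The {\it exponent} of a curve on $E'$ is that of $\omega_{j,g}$ along it. By transversality, the fibers in $S_g$ are smooth and contain no boundary curve and no blown-up point. Let $\Phi$ be any other fiber of $E'$. Its components have exponent $1$, except for the boundary curves and the curves exceptional over $E$. The latter have exponent $0$.

The {\it neighbors} of a component $C$ of $\Phi$ are the sections and other components that meet it. A {\it branch} at $C$ is a connected component of $\overline{\Phi\setminus C}$ that meets no section and all of whose curves have exponent at least $1$.
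\end{setting}

\begin{lemma}\label{struct}
With notation as in Setting~\ref{three}, we have:
\begin{enumerate}
\item $\Phi$ can be contracted to a smooth fiber, one $(-1)$-curve at a time, so that the sections remain disjoint and each contracted curve has at most two neighbors.
\item Two neighbors never both have exponent $0$.
\item A component $C$ of exponent $0$ has either one distinguished neighbor, of exponent $-1$, or two, of exponents $\pm\beta'\ne0$. Every other neighbor has exponent $1$ and lies in a branch at $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $(-1)$-curve in a fiber meets at most two other components. If it meets a section, it has multiplicity one. It then meets only one other component, and the fiber contains a second $(-1)$-curve. So we can always contract a $(-1)$-curve that does not meet both sections. This proves Item~1.

Items 2 and 3 hold for a smooth fiber, and we check them under blowups. Blowing up a crossing of curves with exponents $\alpha,\alpha'$ produces the exponent $\alpha+\alpha'$. Blowing up another point on a curve of exponent $\alpha$ produces $\alpha+1$. Item~2 follows. A new curve of exponent $0$ has distinguished neighbors as stated. Blowing up its crossing with a distinguished neighbor replaces that neighbor by one with the same exponent. Any other blowup on it or on a branch creates or enlarges a branch, and the curve of the branch that meets it has exponent $1$.
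\end{proof}

\begin{lemma}\label{types}
The sections are disjoint on $E$, so $E'=E$. Each boundary curve $C$ of exponent $0$ is of one of two types:
\begin{enumerate}
\item[(A)] Exactly one neighbor of $C$ is a boundary curve, and it has exponent $-1$.
\item[(B)] $C$ has exactly two neighbors. They are boundary curves of exponents $\pm\beta'$, with $0<\beta'<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a component of $\Phi$ of exponent $0$. Every boundary neighbor of $C$ has exponent less than $1$. If $C=E_j\cap E_l$, this follows from Lemma~\ref{mono}(2) with $J=\{j,l\}$. If $C$ is exceptional over $E$, use $J=\{j,l\}$, where $E_l$ cuts out the section of negative exponent.

By Lemma~\ref{struct}, either $C$ is of type (A), or its distinguished neighbors are boundary curves of exponents $\pm\beta'$ with $0<\beta'<1$. A curve exceptional over $E$ falls under the second case and has a third neighbor. So it suffices to exclude a third neighbor $\ell$ in the second case.

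Let $\mathcal B$ be the branch containing $\ell$. Suppose that $\mathcal B$ contains a boundary curve $E_i\cap E$, and choose $i$ maximal. Then $\alpha_i\ge1$, so $i>j$ by Lemma~\ref{mono}. By Lemma~\ref{fibers}, this curve meets a boundary curve $E_{i'}\cap E$ with $i'>i$, and $\alpha_{i'}\ge1$. The latter curve is neither $C$ nor a section, so it lies in $\mathcal B$. This contradicts the choice of $i$. Hence $\mathcal B$ contains no boundary curve, and $\ell\setminus C\cong\A^1$ lies in $E_j^g$.

Let $\rho$ be as in (N2). A branch of $\rho$ is regular and single-valued on $\ell\setminus C$, so its residue at $\ell\cap C$ is zero. By Discussion~\ref{resfn}, the residue function of $\rho$ on $C$ vanishes at that point.

On the other hand, choose a coordinate $t$ on $C$ with the distinguished neighbors at $0$ and $\infty$. The residue of $\omega_{j,g}$ along $C$ is a nonzero multiple of $t^{\beta'}dt/t$. Since $\beta'\notin\Z$, the only primitive with the same monodromy is a nonzero multiple of $t^{\beta'}$. This does not vanish at $\ell\cap C$, a contradiction.
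\end{proof}

\begin{proof}[Proof of Theorem~\ref{cancel} for $d=3$]
The function $Z_I$ is a rational function of $\LL$ and $T$. Substitute a real number $q>1$ for $\LL$, and put $T=q^{-s}$. It suffices to show that there is no pole at any $s_1\in\C$ with real part $-\lambda$. Indeed, the product of the factors $\LL^{\nu_i}-T^{N_i}$ with $\alpha_i=0$ then divides the numerator for every $q$. Since its leading coefficient in $T$ is $\pm1$, it divides the numerator in $\Z[\LL^{\pm1},T]$.

Let $B=\{j\mid y_j(s_1)=1\}$ and $\epsilon=(s-s_1)\log q$. Each $j\in B$ has $\alpha_j=0$. By Lemma~\ref{struct}(2), no three of these divisors meet. Up to a function regular at $s_1$,
$$
q^3Z_I=\sum_{j\in B}w(y_j)A_j+\sum_{C=E_j\cap E_l}w(y_j)w(y_l)A_C .
$$
The second sum is over the double curves with $j,l\in B$. The factors $A_j$ and $A_C$ collect the strata $E_J^\circ$ with $J\cap B=\{j\}$ and $J\cap B=\{j,l\}$, respectively, and they are regular at $s_1$.

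We have $A_C=q+1+\sum(w(y_i)-1)$, summed over the boundary neighbors of $C$. By \eqref{rel}, their values $y_i(s_1)$ are $q^{-1}$ in type (A), and a pair $y,y^{-1}$ in type (B). Since $w(y)+w(y^{-1})=1-q$, we get $A_C(s_1)=0$.

The function $yw'(y)$ is invariant under $y\mapsto y^{-1}$. Let $\kappa_C$ be its common value at the boundary neighbors of $C$, and let $c_j=-(C^2)_{E_j}$. The sum of the $N_i$ over these neighbors is $N_jc_l+N_lc_j$. Hence
$$
A_C=\kappa_C(N_jc_l+N_lc_j)\,\epsilon+O(\epsilon^2).
$$
So the pole at $s_1$ is at most simple, and the coefficient of $1/\epsilon$ is
\begin{equation}\label{residue}
\sum_{j\in B}\frac{q-1}{N_j}\Big(A_j(s_1)+(q-1)\sum_{C\subset E_j}\kappa_C\,c_j\Big).
\end{equation}

We show that each bracket is zero, one fiber of $E_j$ at a time. A smooth fiber that is not a boundary curve contributes $q-1+w(y_a)+w(y_b)=0$.

Let $\Phi=\sum n_GG$ be one of the finitely many other fibers. Give each boundary curve $E_i\cap E_j$ the weight $y_i(s_1)$, and give each other component of $\Phi$ the weight $q$. By \eqref{rel} and adjunction, these weights $y_G$ satisfy
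\begin{equation}\label{relsurf}
\prod_Gy_G^{G\cdot G'}=q^{(K_{E_j}+\sum G)\cdot G'}
\end{equation}
for each component $G'$ of $\Phi$. Here $G$ runs over the components and the sections. Now multiply the weight of each component $G$ by $v^{n_G}$, where $v$ is a variable. Since $\Phi\cdot G'=0$, Equation~\eqref{relsurf} still holds.

Let $\Sigma(v)$ be the sum, over the strata of $\Phi$, of the class of the stratum times $\prod w(y_G)$, the product being over the curves $G$ containing it. By \eqref{relsurf}, a $(-1)$-curve with two neighbors has the product of their weights as its weight. If it has one neighbor, the same holds with second factor $q$. Thus the identity \eqref{bundle} with $e=1$ shows that the contractions of Lemma~\ref{struct}(1) preserve $\Sigma(v)$, and they also preserve \eqref{relsurf}. For a smooth fiber, $\Sigma(v)=0$. Hence $\Sigma(v)=0$ identically.

Let $v\to1$. The strata off the double curves $C$ tend to their contribution to $A_j(s_1)$. The strata on $C$ contribute
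$$
w(v^{n_C})\Big(q+1+\sum_G\big(w(y_Gv^{n_G})-1\big)\Big),
$$
where $G$ runs over all neighbors of $C$, and $n_G=0$ for a section. By Lemma~\ref{types}, the weights of these neighbors at $v=1$ lie in $\{q,q^{-1}\}$ in type (A), and are $y,y^{-1}$ in type (B). So $yw'(y)$ equals $\kappa_C$ at all of them. Since $\sum n_G=c_jn_C$, the limit is $(q-1)\kappa_Cc_j$. Therefore \eqref{residue} vanishes.
\end{proof}

\section{General elements of powers}\label{sec5}

Let $d\ge3$ and $k\ge2$, and let $f\in I^k$ be transversal. Then $X$ is an embedded resolution of $f$ near $D$. Put $S=S_f$ and $s_0=-\lambda/k$.

For $N\ge1$, let $\Lambda_N=\C[s]/(s-s_0)^N$. On the preimage in $X$ of a small ball, consider the analytic complexes
$$
\K^N=f^s\,\Omega^\bullet_X\big(\log(D+S)\big)\Big(-\sum\nu_iE_i-S\Big)\otimes\Lambda_N
\ \subset\
\K^N_\infty=f^s\,\Omega_X^\bullet\big(*(D+S)\big)\otimes\Lambda_N .
$$
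The top term of $\K^N$ is generated by $f^s\omega$. If $\alpha_j=0$, the residue along $E_j$ maps $\K^1$ to a logarithmic de Rham complex $\K_j$ on $E_j$, whose top term is generated by $\omega_{j,f}$. Lemma~\ref{class} takes the place of the inductive claim in the proof of Theorem~\ref{roots}.

\begin{lemma}\label{class}
If $b_f(s_0)\ne0$ and $\alpha_j=0$, then the class of $\omega_{j,f}$ in $\HH^{d-1}(E_j,\K_j)$ is zero.
\end{lemma}

\begin{proof}
Integrating the functional equation of $f$ by parts gives
\begin{equation}\label{idf}
b_f(s)f^s\omega-\psi f^{s+1}\omega=d(f^s\eta),
\end{equation}
with $\psi$ regular. Thus $f^s\eta$ defines classes $\eta_N\in\HH^{d-1}(\K^N_\infty/\K^N)$, compatible with reduction in $N$. The image of $\eta_1$ in $\HH^d(\K^1)$ is the class of the left side of \eqref{idf}, whose residue is $b_f(s_0)\omega_{j,f}$. So it suffices to prove $\eta_1=0$.

Let $D_+$ be the union of the $E_i$ with $\alpha_i\ge1$. By Lemma~\ref{mono}, the base points with $\alpha_i<1$ can be blown up first, giving a model $X'$. Then $D_+$ is the preimage of finitely many points $P\in X'$.

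Off $D_+$, no exponent is a positive integer, so $\K^N\to\K^N_\infty$ is a quasi-isomorphism there \cite[Chapter~II]{De}. On $D_+$, the stalks of $\K^N$ are acyclic. To see this, let $x$ be a local equation of a component with $\alpha_i\ge1$. The Lie derivative along $x\partial_x$ is null-homotopic, and it is invertible because its eigenvalues lie in $\alpha_i+\Z_{\ge0}$. By the comparison theorem \cite[Chapter~II]{De},
$$
\HH^{d-1}(\K^N_\infty/\K^N)=\bigoplus_PH^{d-1}(U_P,\mathcal L_N).
$$
Here $U_P$ is the complement of $f=0$ in a small ball around $P$, and $\mathcal L_N$ is the local system of $\Lambda_N$-modules defined by $f^s$.

Let $M_P$ be the Milnor fiber of $f$ at $P$, with monodromy $\theta$. Consider the operator $e^{2\pi is}\theta-1$. By the Wang sequence, $H^{d-1}(U_P,\mathcal L_N)$ is an extension of its kernel on $H^{d-1}(M_P)\otimes\Lambda_N$ by its cokernel on $H^{d-2}(M_P)\otimes\Lambda_N$. The determinant of the operator is a nonzero power series in $s-s_0$. For large $N$, the kernel therefore reduces to zero modulo $s-s_0$. It remains to show that $e^{2\pi is_0}\theta-1$ is surjective on $H^{d-2}(M_P)$.

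Suppose that $t$ exceptional divisors pass through $P$. The divisor $f=0$ has $t+1$ components at $P$, and has normal crossings away from $P$. For such a germ, with $d\ge3$, Libgober \cite{Li} proves that $\pi_1(U_P)=\Z^{t+1}$ and $\pi_i(U_P)=0$ for $2\le i\le d-2$. The strict transform of $f=0$ has multiplicity one in the divisor of $f$. So $M_P$ is homotopy equivalent to a connected infinite cyclic cover of $U_P$. It follows that $H^{d-2}(M_P)=\bigwedge^{d-2}\C^t$, with $\theta$ acting trivially.

This proves surjectivity if $s_0\notin\Z$. If $s_0\in\Z$, then $\lambda$ is an integer with $\lambda\geq2$, and each exceptional divisor through $P$ has $\alpha_l\le0$. Equation~\eqref{rec} at $P$ gives $t\le d-3$, so $H^{d-2}(M_P)=0$.
\end{proof}

Along $E_i\cap E_j$ with $\alpha_i\in\Z_{>0}$, the forms in $\K_j$ are holomorphic and restrict to zero. Call a compact twisted $(d-1)$-chain in $E_j$ {\it admissible} if its boundary lies in these divisors and it avoids $S$ and the remaining divisors $E_i\cap E_j$. If the class in Lemma~\ref{class} is zero, then $\omega_{j,f}$ has integral zero over every admissible chain.

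\begin{proposition}\label{general}
If $\alpha_j=0$ and {\rm(N1)} fails for $j$, then $b_f(s_0)=0$ for all $f$ whose class lies in a dense Zariski open subset of $I^k/\m I^k$.
\end{proposition}

\begin{proof}
Let $p=\dim\pi(E_j)\geq1$. We first check that
\begin{equation}\label{bound}
s_0+p/2+1>0 .
\end{equation}
By Setting~\ref{set}(3), $\nu_j\le(d-1)N_j+1$. So $\lambda\le d$, with equality only if $N_j=1$. Since $k\ge2$, this gives \eqref{bound} unless $p=d-2$ and $N_j=1$. In that case $j=0$ and $m_0=1$, and $F_0$ is a line with one puncture, of exponent $-1$. Then (N1) holds, contrary to assumption.

Choose a transversal $g\in I$ and a general point of $\pi(E_j)$. Choose $g_1,\dots,g_p\in I$ such that the functions $z_a=g_a/g$ are local coordinates on $\pi(E_j)$ centered at this point. Write $\sigma_z$ for the form $\omega_{j,g}/(dz_1\wedge\dots\wedge dz_p)$ on the fiber over $z$.

If $p=d-1$, let $\tau_0$ be a point of the fiber over $z=0$. If $p=d-2$, then Lemma~\ref{curve} shows that the class of $\sigma_0$ is nonzero in the twisted cohomology of the punctured curve $F_j$, relative to the punctures of positive integer exponent. Let $\tau_0$ be a relative twisted $1$-cycle on which it has nonzero integral. In both cases, transport $\tau_0$ to a family $\tau_z$ over a small polydisc. Then $\Pi(z)=\int_{\tau_z}\sigma_z$ is holomorphic and $\Pi(0)\ne0$.

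For small $\varepsilon>0$, put
$$
f_0=g^{k-2}\Big(\varepsilon g^2-\sum g_a^2\Big)\in I^k .
$$
Let $v$ run along a loop that starts and ends at $0$ and encircles $\varepsilon$, and let $x$ run over the real unit sphere in $\mathbb R^p$. The points $z=\sqrt v\,x$ form a twisted $p$-cycle $\gamma$ that avoids $\sum z_a^2=\varepsilon$. The chains $\tau_z$ with $z\in\gamma$ form a chain in $E_j$. The integral of $\omega_{j,f_0}$ over it is
$$
\int_\gamma\Big(\varepsilon-\sum z_a^2\Big)^{s_0}\Pi(z)\,dz
=\varepsilon^{s_0+p/2}\Big(\frac{c\,\Pi(0)}{\Gamma(-s_0)\,\Gamma(s_0+p/2+1)}+O(\sqrt\varepsilon)\Big),
$$
where $c\ne0$, by the contour integral for the beta function. By \eqref{bound}, this is nonzero for small $\varepsilon$.

The same chain is admissible, with nonzero integral, for every transversal $f$ whose class is near that of $f_0$. Now $\K_j$ and $\omega_{j,f}$ depend only on the class of $f$ in $I^k/\m I^k$, and they depend on it algebraically. Over a dense Zariski open set, the groups $\HH^{d-1}(E_j,\K_j)$ form a vector bundle, of which $[\omega_{j,f}]$ is a section. We have shown that this section is not identically zero. Where it does not vanish, Lemma~\ref{class} gives $b_f(s_0)=0$.
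\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainhyp}]
Let $\Omega$ be the set of transversal classes that lie in each of the finitely many open sets of Proposition~\ref{general}, for $\lambda=\nu_j/N_j$. Let the class of $f$ lie in $\Omega$, and assume that $s_0<0$ is not a root of $b_f$. Then $s_0\ne-1$. Put $\lambda=-ks_0$. Condition (N1) holds by Proposition~\ref{general}, and (N2) holds by \eqref{idf} and Lemma~\ref{exact}. So $\lambda$ is negligible.

With $T$ replaced by $T^k$ in the $y_i$, we have
$$
Z_f(T)=Z_I(T^k)+\big(w(\LL T^{-1})-1\big)\,\LL^{-d}\sum_{J\ne\emptyset}[E_J^\circ\cap S]\prod_{i\in J}w(y_i).
$$
By Theorem~\ref{cancel}, $s_0$ is not a pole of the first term.

Let $\alpha_j=0$. Then $S\cap E_j$ is a union of smooth fibers, forming a $\PP^1$-bundle with one or two disjoint sections. Every other $E_l$ meets it in a union of fibers. The sets $S\cap E_j$ with $\alpha_j=0$ are pairwise disjoint. For $d\ge4$ this was shown in Section~\ref{sec4}, and for $d=3$ it holds because $S$ avoids the fibers that contain boundary curves. By \eqref{bundle}, $s_0$ is not a pole of the second term either.
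\end{proof}

\section{Examples and questions}

The two examples illustrate the two ways in which an order valuation that is not a Rees valuation can behave.

\begin{example}
Let $I=(x_1^2,x_2,\dots,x_d)$, the ideal of \cite[Example~5.3]{HKT}. There are two base points, with $(N_0,\nu_0)=(1,d)$ and $(N_1,\nu_1)=(2,2d-1)$. The divisor $E_0$ is not a Rees divisor, and $F_0$ is a line with one puncture. The candidate pole $-d$ cancels by \eqref{bundle}. The other candidate, $-(2d-1)/2$, is a root of $b_I$ by Theorem~\ref{rees}.
\end{example}

\begin{example}
Let $d\ge3$, let $g_1,\dots,g_{d-1}$ be general forms of degree $m\ge2$, and let $I=(g_1,\dots,g_{d-1})+\m^{m+1}$. The base points are $R$ and $m^{d-1}$ points in its first neighborhood. Since $m^{d-1}>d$, the ideal is not monomial in any regular system of parameters. Again $\ord_R\notin\Rees I$, but now $F_0$ has $m^{d-1}$ punctures. By Theorems~\ref{rees} and~\ref{roots}, both candidates $-d/m$ and $-(2d-1)/(m+1)$ are roots of $b_I$.
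\end{example}

The proof of Proposition~\ref{general} needs an element of $I^k$ that has a nondegenerate critical point at a general point of $\pi(E_j)$. Such an element need not exist when $k=1$. We ask:

\begin{question}
Does Theorem~\ref{mainhyp} hold for $k=1$?
\end{question}

\begin{question}
For a finitely supported ideal $I$, is the order of each pole of $Z_I$ at most its multiplicity as a root of $b_I$?
\end{question}

\end{document}
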